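\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\def\R{{\mathbb R}}
\def\H{{\mathcal H}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\title[]{Finite mass and removable singularities for minimal varieties of any codimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a stationary $m$-varifold, defined outside a smooth submanifold of dimension $m-1$, automatically has locally finite mass and bounded density along that submanifold. It follows that closed sets of $(m-1)$-dimensional measure zero are removable, in any codimension and with no assumption on the mass, if they can be covered by countably many such submanifolds. There is a similar result, with an arbitrarily small loss in the dimension, for sets that are sufficiently close to $(m-1)$-planes at all scales. We also give an application to limit sets of complete minimal submanifolds.
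\end{abstract}

\maketitle

\section{Introduction}

A closed subset $E$ of an open set $U$ in $\R^n$ is {\it removable} for minimal varieties of dimension $m$ if every stationary $m$-varifold in $U\setminus E$ has locally finite mass in $U$, and is still stationary when considered in all of $U$. For complex varieties of real dimension $m$ the corresponding property holds as soon as the Hausdorff measure $\H^{m-1}(E)$ vanishes. This is a theorem of Shiffman, \cite{Shiffman}, which was extended to closed positive currents by Harvey, \cite{Harvey}. The same condition suffices for solutions of the minimal surface equation (\cite{DeGiorgi-Stampacchia}, \cite{Simon1}). The edge of a half plane shows that one cannot hope for a larger exponent.

The extension problem for general minimal varieties goes back to Harvey and Lawson, \cite{Harvey-Lawson}, and the basic question is whether $\H^{m-1}(E)=0$ is still enough. For stationary varieties of arbitrary dimension and codimension, the results that we know of stop at sets of dimension $m-2$; see \cite{Harvey-Lawson}, and Theorem 7.2 in \cite{Berndtsson} for sets of $\sigma$-finite $\H^{m-2}$-measure when the mass is assumed to be finite. This is the natural limit for arguments based on potentials with poles on $E$. The difficulty in going further is that the monotonicity formula cannot be used in balls that meet $E$, so that we have no bound at all on the mass to start from.

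Here we treat the remaining range of dimensions for two classes of sets. We prove that $E$ is removable if $\H^{m-1}(E)=0$ and $E$ is contained in countably many $(m-1)$-dimensional submanifolds of class $C^2$. We also prove that $E$ is removable if $\H^{m-1-\eta}(E)=0$ and $E$ is close to an $(m-1)$-plane in each small ball, where the required closeness depends only on $\eta>0$ and $n$ (Theorem 6.1). Such sets need not be rectifiable. In particular, a closed set of dimension less than $m-1$ is removable if it lies on countably many $(m-1)$-dimensional submanifolds of class $C^1$ (Corollary 6.2). We stress that this falls short of a complete solution: we do not decide if {\it every} closed set with $\H^{m-1}(E)=0$ is removable.

The main step has nothing to do with null sets. It says that a varifold which is stationary outside a smooth submanifold $\Gamma$ of dimension $m-1$ cannot accumulate infinite mass at $\Gamma$, and is a varifold with boundary in the sense of Allard, \cite{Allard2} (Theorem 4.2). In Allard's theory it is part of the hypothesis that the mass is finite and that the first variation vanishes for fields tangent to $\Gamma$. So, for stationary varifolds, both assumptions can be dropped. The closest result of this kind seems to be Sibony's work on extension of positive currents across CR-submanifolds, \cite{Sibony}. The proof uses an explicit function whose Hessian has positive trace on every $m$-plane, and whose positive part vanishes on $\Gamma$ and is localized in the directions along $\Gamma$ (Lemma 3.1).

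In the last section we deduce that the limit set of a complete minimal submanifold of dimension $m$ is nowhere contained in a $C^1$-submanifold of dimension $m-1$ (Theorem 7.1).

\section{Preliminaries.}

Throughout, $2\leq m\leq n$. We write $B(a,r)$ for open balls in $\R^n$, and $B_r=B(0,r)$. An $m$-dimensional linear subspace is identified with the orthogonal projection $P$ onto it. If $X$ is a vector field and $u$ a function we put
$$
\dv_P X=\tr(P\,DX),\qquad \Delta_P u=\tr (P\,D^2u).
$$
An $m$-{\it varifold} $V$ in an open set $U$ is a positive Radon measure on the product of $U$ with the Grassmannian of $m$-planes. Its projection to $U$ is the {\it mass measure}, which we call $\mu$. The varifold is {\it stationary} if
$$
\int \dv_P X(x)\, dV(x,P)=0
$$
for all $C^1$ vector fields with compact support in $U$. A properly immersed minimal submanifold of $U$ defines a stationary varifold, but we will not need any rectifiability or lower bound on the density.

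By the monotonicity formula (\cite{Allard1}, \cite{Simon2}), $r^{-m}\mu(B(a,r))$ is nondecreasing as long as $V$ is stationary in $B(a,r)$. We will use one consequence of this:
\be\label{null}
\text{{\it In an open set where $V$ is stationary, $\mu$ vanishes on $\H^m$-null sets.}}
\ee

If $E$ is closed in $U$ and $V$ is a varifold in $U\setminus E$, we extend $V$ and $\mu$ by zero over $E$. A priori, this {\it trivial extension} may fail to be locally finite. Removability means that it is a stationary varifold in $U$ whenever $V$ is stationary in $U\setminus E$. The following standard lemma reduces this to a volume estimate.

\begin{lma}\label{cutoff}
Let $V$ be stationary in $U\setminus E$ and let $s>1$. Assume that $\H^{s-1}(E)=0$, and that
$$
\mu(B(a,r))\leq Cr^s
$$
for small $r$, locally uniformly for $a$ in $E$. Then the trivial extension of $V$ is a stationary varifold in $U$.
\end{lma}

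\begin{proof}
The mass is locally finite by assumption. Let $X$ have compact support in $U$. Cover the intersection of $E$ with the support of $X$ by finitely many balls $B(a_i,r_i)$, centered on that intersection, with $\sum r_i^{s-1}<\epsilon$. Take smooth functions $0\leq\chi_i\leq 1$ that vanish on $B(a_i,r_i)$, equal 1 outside $B(a_i,2r_i)$, and satisfy $|\nabla\chi_i|\leq 2/r_i$. If $\chi$ is their product, $\chi X$ has compact support in $U\setminus E$. Hence
$$
\left|\int \dv_PX\,dV\right|=\left|\int \dv_P((1-\chi)X)\,dV\right|\leq C\sum (r_i^s+r_i^{s-1}),
$$
which tends to zero with $\epsilon$.
\end{proof}

Now let $\Gamma$ be an embedded submanifold of class $C^2$ and dimension $m-1$, and put
$$
\rho(x)=\dist(x,\Gamma).
$$
Near $\Gamma$ the nearest point $\pi(x)$ is unique and depends in a $C^1$ way on $x$. Thus $e:=\nabla\rho=(x-\pi(x))/\rho$ is of class $C^1$ off $\Gamma$. Let $Q(x)$ be the projection onto the normal space of $\Gamma$ at $\pi(x)$. The Hessian of $\rho$ has the eigenvalue 0 on $e$, the eigenvalue $1/\rho$ on the other normal directions, and the eigenvalues $-k_i/(1-\rho k_i)$ on the tangent space, where $k_i$ are the principal curvatures in the direction $e$.

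We say that $\Gamma$ is {\it normalized} if it contains the origin, if this description is valid in $B_2$, and if
\be\label{normalized}
\Big|D^2\rho-\frac{Q-e\otimes e}{\rho}\Big|\leq 1\quad\text{in } B_2\setminus\Gamma,\qquad |D_\xi Q|\leq|\xi| \quad\text{in } B_2,
\ee
in the operator norm. A linear subspace is normalized. Any $\Gamma$ becomes normalized when we magnify enough around one of its points, and the magnification can be chosen locally uniformly.

Given an $m$-plane $P$ and a point outside $\Gamma$, we put
$$
q=|Pe|^2,\qquad \tau=\tr P(Q-e\otimes e).
$$
Both are nonnegative, and $\tau$ vanishes when $P$ is spanned by $e$ and the tangent space of $\Gamma$. The normal space has dimension $n-m+1$, so it has a line in common with $P$. Therefore
\be\label{trace}
\tau+q=\tr PQ\geq 1.
\ee
This is where the dimension of $\Gamma$ enters. It also gives
\be\label{tilt}
|Pe-qe|^2=q(1-q)\leq\tau.
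\ee

\section{A barrier}

In this section and the next we consider the following situation. The submanifold $\Gamma$ is normalized, $0\leq\delta\leq 2^{-8}$, and $V$ is a stationary varifold in
$$
B_2\cap\{\rho>\delta\}.
$$
The case of main interest is $\delta=0$, but in section 5 we shall need to remove a thin tube. We fix the constant $K=3m+8$, and our aim is to estimate the mass near $\Gamma$ in terms of
$$
M:=\mu\big(B_2\cap\{\rho\geq 1/(2K)\}\big),
$$
which we may assume is finite. Until further notice, constants $C$ depend only on $n$.

Let $f=1-|x|^2$, and put
$$
w=f+K\rho,\qquad v=\rho w=\rho f+K\rho^2.
$$
The set
$$
\Omega:=B_2\cap\{w>0,\ 0<\rho\leq 1/K\}
$$
is contained in $B_{\sqrt2}$, since $f>-1$ there. The first term in $v$ is what localizes the function along $\Gamma$, and the second pays for the errors that this causes.

\begin{lma}\label{barrier}
On $\Omega$ we have $|\nabla v|\leq 4$, and
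$$
\Delta_P v\geq 1+\frac{w\tau}{\rho}
$$
for every $m$-plane $P$.
\end{lma}

\begin{proof}
On $\Omega$, $0<w\leq2$, $w+K\rho\leq 3$ and $|\nabla f|\leq 3$. The first claim follows, since
\be\label{gradient}
\nabla v=(w+K\rho)e+\rho\nabla f.
\ee
Differentiating once more,
$$
\Delta_Pv=(w+K\rho)\Delta_P\rho+2Kq+2\langle Pe,\nabla f\rangle-2m\rho.
$$
By (\ref{normalized}), $\Delta_P\rho\geq\tau/\rho-m$. Thus
$$
\Delta_Pv\geq\frac{w\tau}{\rho}+K(\tau+2q)-3m-6-1,
$$
and the lemma follows from (\ref{trace}) and the choice of $K$.
\end{proof}

We will compose $v$ with convex increasing functions. As in the extension theory for positive currents (\cite{Sibony}, and the proof of Theorem 7.2 in \cite{Berndtsson} for minimal currents), this gives control of the tangential gradient as well as of the Laplacian.

Let $g$ be smooth and nondecreasing, with $0\leq g\leq1$ and $g=0$ in a neighbourhood of $(-\infty,2\delta]$. Let $0\leq\psi\leq1$ be a smooth function that equals 1 to the left of $1/(2K)$ and 0 to the right of $1/K$, with $|\psi'|\leq 4K$. Put
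$$
X=\psi(\rho)g(v)\nabla v.
$$
This field vanishes outside $\Omega$, and $v\leq2\rho$ on $\Omega$. Hence it has compact support in $B_2\cap\{\rho>\delta\}$, and we can use it as a test field without knowing anything about the growth of $\mu$. The term where the derivative falls on $\psi$ lives in the set that defines $M$. By the lemma we get
\be\label{basic}
\int\psi(\rho)\Big(g(v)\big(1+\frac{w\tau}{\rho}\big)+g'(v)|P\nabla v|^2\Big)dV\leq 16KM.
\ee

For $t>0$ we denote by $A_t$ the layer
$$
A_t=B_{1/2}\cap\{t<\rho\leq 2t\}.
$$

\begin{prop}\label{mass}
We have
\be\label{total}
\int_{B_{1/2}\cap\{\rho>4\delta\}}\big(1+\frac{\tau}{\rho}\big)dV\leq CM.
\ee
Moreover, if $t>0$ and $t\geq4\delta$,
\be\label{layer}
\mu(A_t)\leq CtM.
\ee
\end{prop}

\begin{proof}
In the part of $B_{1/2}$ where $\rho\leq1/(2K)$ we have $\psi=1$ and $3/4\leq w\leq2$. In particular $v>2\delta$ there if $\rho>4\delta$. Letting $g$ tend to the characteristic function of $(2\delta,\infty)$ in (\ref{basic}), and using Fatou's lemma, we get the desired bound for this part of the integral in (\ref{total}). On the remaining part the integrand is at most $1+2Km$ and the mass is at most $M$.

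If $t\geq1/(4K)$, (\ref{layer}) follows from (\ref{total}). Otherwise $\psi=1$ and $3t/4\leq v\leq4t$ on $A_t$. We can choose $g$ so that it vanishes to the left of $2t/3$ and $g'\geq1/(5t)$ on $[3t/4,4t]$. Then (\ref{basic}) gives
$$
\int_{A_t}|P\nabla v|^2dV\leq 80KtM.
$$
Since $|\nabla f|\leq 1$ in $B_{1/2}$, (\ref{gradient}) shows that $(3/4)|Pe|\leq|P\nabla v|+\rho$ on $A_t$. Combined with (\ref{trace}) this gives
$$
1\leq\tau+q\leq 2t\,\frac{\tau}{\rho}+4|P\nabla v|^2+16t^2.
$$
We integrate over $A_t$ and use (\ref{total}) for the first and last terms.
\end{proof}

\section{Volume estimates along a submanifold}

When $\delta=0$ we now know that the mass is finite. However, (\ref{layer}) is only an estimate in the mean along $\Gamma$, and does not prevent the mass from concentrating near a small subset. To exclude that, we need to use test fields that do not vanish on $\Gamma$. We shall see that this is possible if they are tangent to $\Gamma$, thanks to the term $\tau/\rho$ in (\ref{total}).

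Let $\chi_t=\chi(\rho/t)$, where $0\leq\chi\leq1$ is smooth, vanishes to the left of 1, equals 1 to the right of 2, and satisfies $|\chi'|\leq2$. As before, $t>0$ and $t\geq4\delta$. Put
$$
\epsilon(t)=\int_{A_t}\frac{\tau}{\rho}\,dV,\qquad R(t)=(M\epsilon(t))^{1/2}+tM.
$$
Suppose that $Y$ is a $C^1$ field with compact support in $B_{1/2}$, such that
$$
|Y|\leq 1,\qquad |\langle e,Y\rangle|\leq\rho.
$$
By (\ref{tilt}) we then have $|\langle Pe,Y\rangle|\leq\sqrt\tau+\rho$. Since $\chi_tY$ is an admissible test field,
\be\label{tangent}
\left|\int\chi_t\dv_PY\,dV\right|\leq\frac2t\int_{A_t}(\sqrt\tau+\rho)\,dV\leq
\frac2t\big(2t\epsilon(t)\mu(A_t)\big)^{1/2}+4\mu(A_t)\leq CR(t),
\ee
where we have used the Cauchy--Schwarz inequality and (\ref{layer}).

With this in hand we can follow Allard's proof of monotonicity at the boundary, \cite{Allard2}. We correct the radial field to
$$
Z(x)=x-Q(x)\pi(x)=(x-\pi(x))+(I-Q(x))\pi(x).
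$$
The second expression shows that $\langle e,Z\rangle=\rho$. The derivative of $\pi$ is tangent to $\Gamma$, so $D_\xi(Q\pi)=(D_\xi Q)\pi$. Since $|\pi(x)|\leq2|x|$, it follows from (\ref{normalized}) that
$$
|DZ-I|\leq2|x|,\qquad|Z-x|\leq|x|^2.
$$
Let $\phi$ be smooth and nonincreasing, equal to 1 to the left of $1/2$ and to 0 to the right of 1. For $0<s\leq1/4$, the field $Y=\phi(|x|/s)Z$ satisfies the conditions above, and
$$
\dv_PY\geq m(1-2s)\phi(|x|/s)+(1+s)\frac{|x|}{s}\phi'(|x|/s).
$$
If we put
$$
\sigma(s)=\int\chi_t\,\phi(|x|/s)\,d\mu,
$$
(\ref{tangent}) therefore says that
$$
(1+s)s\sigma'(s)\geq m(1-2s)\sigma(s)-CR(t).
$$
As $(1-2s)/(1+s)\geq1-3s$, this implies
$$
\big(e^{3ms}s^{-m}\sigma(s)\big)'\geq-Cs^{-m-1}R(t).
$$
By (\ref{total}), $\sigma(1/4)\leq CM$. Integrating from $s$ to $1/4$ we find that $\sigma(s)\leq Cs^mM+CR(t)$. Thus, for $r\leq1/8$,
\be\label{almost}
\mu(B_r\cap\{\rho\geq2t\})\leq Cr^mM+CR(t).
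\ee

It remains to choose $t$. If $\delta=0$ we let $t$ tend to zero. Then $\epsilon(t)$ tends to zero, because the integral in (\ref{total}) converges, and so does $R(t)$. If $\delta>0$ we look at the numbers $t=2^k\cdot4\delta$, $k=0,1,\ldots$, for which $2t\leq\sqrt\delta$. There are at least $c\log(1/\delta)$ of them, with $c>0$ an absolute constant, and the corresponding layers are disjoint. By (\ref{total}), one of them has $\epsilon(t)\leq CM/\log(1/\delta)$, and for that one $R(t)\leq CM(\log(1/\delta))^{-1/2}$. Finally, radii between $1/8$ and $1/2$ are covered directly by (\ref{total}), since $\sqrt\delta\geq4\delta$. We have proved

\begin{prop}\label{density}
Let $\Gamma$ be normalized, let $0\leq\delta\leq2^{-8}$, and let $V$ be stationary in $B_2\cap\{\rho>\delta\}$. Then, for $r\leq1/2$,
$$
\mu(B_r\cap\{\rho>\sqrt\delta\})\leq C\big(r^m+(\log(1/\delta))^{-1/2}\big)M.
$$
The constant depends only on $n$, and the logarithmic term is absent if $\delta=0$.
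\end{prop}

For $\delta=0$ this gives our first main result.

\begin{thm}\label{smooth}
Let $\Gamma$ be a $C^2$-submanifold of dimension $m-1$ which is closed in the open set $U\subset\R^n$, and let $V$ be any stationary $m$-varifold in $U\setminus\Gamma$. Then $V$ has locally finite mass in $U$, and $r^{-m}\mu(B(a,r))$ is bounded for small $r$, locally uniformly for $a$ in $\Gamma$. Moreover, there is a locally bounded normal field $\nu$ on $\Gamma$ such that
$$
\int\dv_PX\,dV=\int_\Gamma\langle\nu,X\rangle\,d\H^{m-1}
$$
for all $C^1$ fields $X$ with compact support in $U$.
\end{thm}

\begin{proof}
Let $a$ range over a compact part of $\Gamma$. Choose $r_0$ so small that the balls $B(a,2r_0)$ stay in a compact subset of $U$, and $\Gamma$ is normalized after magnification by $1/r_0$ around any such $a$. The sets
$$
B(a,2r_0)\cap\{\rho\geq r_0/(2K)\}
$$
then lie in one compact subset of $U\setminus\Gamma$, so their masses are bounded. The volume estimate follows from Proposition \ref{density} with $\delta=0$.

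For the last part we return to the normalized situation. If $X$ is supported in $B_{1/2}$,
$$
\left|\int\dv_PX\,dV\right|=\lim_{t\to0}\left|\int\langle P\nabla\chi_t,X\rangle\,dV\right|\leq CM\sup|X|
$$
by (\ref{layer}). Hence the first variation is a vector valued measure, supported on $\Gamma$. The same estimate at a scale $r\leq r_0$ bounds its total variation in $B(a,r/2)$ by $Cr^{-1}\mu(B(a,2r))$, which is $O(r^{m-1})$. So it has a locally bounded density $\nu$ with respect to surface measure on $\Gamma$. Applying (\ref{tangent}) to $Y=(I-Q)X$, with $|X|\leq1$, and letting $t\to0$, we see that $\nu$ is normal.
\end{proof}

The dimension of $\Gamma$ cannot be increased. A sequence of parallel $m$-planes that converges to an $m$-plane is a minimal submanifold outside the limit plane, with infinite volume near each point of it.

\section{Flat sets}

Since Proposition \ref{density} tolerates a thin tube, it can be iterated along sets that only resemble planes. We say that a closed subset $E$ of $U$ is {\it $\delta$-flat} if, for all small $r$, locally uniformly for $a$ in $E$, there is an affine $(m-1)$-plane $L$ through $a$ such that
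$$
E\cap B(a,r)\subset\{x;\ \dist(x,L)\leq\delta r\}.
$$
The plane may depend on both $a$ and $r$, and $E$ is not required to fill it. This is the linear approximation property of Mattila and Vuorinen, \cite{Mattila-Vuorinen}, and it is inherited by closed subsets. A compact subset of an $(m-1)$-dimensional $C^1$-submanifold is $\delta$-flat for every $\delta>0$. A graph over an $(m-1)$-plane with Lipschitz constant $\delta$ is $\delta$-flat, and so is the product of $\R^{m-2}$ with a snowflake curve whose angles are small enough.

\begin{thm}\label{flat}
For each $\eta$ in $(0,1/2)$ there is a $\delta=\delta(n,\eta)>0$ with the following property. If $E$ is $\delta$-flat and $V$ is a stationary $m$-varifold in $U\setminus E$, then $V$ has locally finite mass in $U$, and
$$
r^{\eta-m}\mu(B(a,r))
$$
is bounded for small $r$, locally uniformly for $a$ in $E$. Moreover, $\H^m(E)=0$.
\end{thm}

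For the proof we first consider only the mass that is well separated from $E$, since this is known to be finite. Let $d(x)=\dist(x,E)$ and $\kappa=1/(8K)$. For $a$ in $E$ we put
$$
W(a,r)=\mu\big(B(a,r)\cap\{d\geq\kappa r\}\big).
$$

\begin{lma}\label{step}
There is a constant $C_0$, depending only on $n$, such that the following holds. Let $0<\theta\leq1/8$, and let $\delta$ be sufficiently small, depending on $n$ and $\theta$. If $B(a,2r)$ is relatively compact in $U$ and the flatness condition holds in that ball, then
$$
W(a,\theta r)\leq C_0\theta^mW(a,r).
$$
\end{lma}

\begin{proof}
We may assume that $a=0$ and $r=2$. Let $L$ be the approximating plane in $B_4$, and take $\Gamma=L$ in the previous sections. Then $V$ is stationary in $B_2\cap\{\rho>4\delta\}$. If $x$ lies in $B_2$, its nearest points in $E$ lie in $B_4$, so $d(x)\geq\rho(x)-4\delta$. Hence $M\leq W(0,2)$ if $\delta\leq1/(16K)$.

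Put $\lambda=\kappa\theta/2$. We apply Proposition \ref{density} with $4\delta$ in place of $\delta$ and with the radius $4\theta$. If $\delta$ is so small that $2\sqrt\delta<\lambda/(2K)$ and the logarithmic term is less than $\theta^m$, we get
\be\label{offplane}
\mu\big(B_{4\theta}\cap\{\rho\geq\lambda/(2K)\}\big)\leq C\theta^mW(0,2).
\ee

We have to estimate the mass of $S=B_{2\theta}\cap\{d\geq4\lambda\}$. The part of $S$ where $\rho\geq\lambda/4$ is covered by (\ref{offplane}). The rest consists of points near $L$ that sit in holes of $E$. Let $x$ be such a point and let $b$ be its projection on $L$. Then $d(b)>3\lambda$, so $V$ is stationary in all of $B(b,2\lambda)$. By (\ref{null}), $L$ carries no mass in this ball. We now apply (\ref{total}) in $B(b,2\lambda)$, this time with no tube removed, and find that
$$
\mu(B(x,\lambda/4))\leq\mu(B(b,\lambda/2))\leq C\mu\big(B(b,2\lambda)\cap\{\rho\geq\lambda/(2K)\}\big).
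$$
Since $B(b,2\lambda)\subset B_{4\theta}$, the right hand side is again controlled by (\ref{offplane}). The number of balls $B(x,\lambda/4)$ needed to cover the rest of $S$ depends only on $n$, because $\lambda/\theta=\kappa/2$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
If $\delta\leq\theta$, flatness implies that $E\cap B(a,r)$ can be covered by $C_1\theta^{1-m}$ balls of radius $\theta r$ with centers in $E\cap B(a,r)$, where $C_1$ depends only on $n$. We first fix $\theta\leq 1/8$ so small that $C_0$ and $C_1$ are both less than $\theta^{-\eta}$, and then choose $\delta\leq\theta$ according to the lemma. In the rest of the proof all centers stay in a compact subset of $E$, all radii are at most some small $r_1$, and constants may depend on these choices, on $\eta$ and on $V$.

Iterating the covering, as in \cite{Mattila-Vuorinen}, we see that for $s\leq r$ the set $E\cap B(a,r)$ can be covered by
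\be\label{cover}
C(r/s)^{m-1+\eta}
\ee
balls of radius $s$ centered on $E$. In particular $\H^m(E)=0$.

When $\theta r_1\leq r\leq r_1$, the sets that define $W(a,r)$ lie in a fixed compact subset of $U\setminus E$, so $W(a,r)$ is bounded. Iterating Lemma \ref{step} we conclude that
\be\label{whitney}
W(a,r)\leq Cr^{m-\eta}
\ee
for all $r\leq r_1$.

Now take $r$ small, and split $B(a,r)\setminus E$ into the pieces where $s/2\leq d<s$, for $s=2^{-k}r$, $k=0,1,\ldots$. Cover $E\cap B(a,2r)$ by balls $B(a_i,s)$ as in (\ref{cover}). The piece in question is then covered by the sets $B(a_i,2s)\cap\{d\geq s/2\}$, whose masses are at most $W(a_i,2s)$. By (\ref{cover}) and (\ref{whitney}), its mass is at most
$$
C(r/s)^{m-1+\eta}s^{m-\eta}=Cr^{m-\eta}2^{-k(1-2\eta)}.
$$
Since $\eta<1/2$ we can sum over $k$, and the theorem follows.
\end{proof}

\section{Removable singularities}

We can now combine the volume estimates with Lemma \ref{cutoff}. Since they need no assumption on the mass and are purely local, a Baire category argument allows us to take countable unions.

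\begin{thm}\label{removable}
Let $E$ be closed in the open set $U\subset\R^n$. Assume that $E$ is a countable union of closed sets $E_j$, each of which satisfies one of the following conditions:

(i) $E_j$ is contained in a $C^2$-submanifold of dimension $m-1$, and $\H^{m-1}(E_j)=0$.

(ii) For some $\eta_j$ in $(0,1/2)$, $E_j$ is $\delta(n,\eta_j)$-flat and $\H^{m-1-\eta_j}(E_j)=0$.

\noindent Then every stationary $m$-varifold in $U\setminus E$ has locally finite mass in $U$, and its trivial extension is stationary in $U$.
\end{thm}

\begin{proof}
Write $V$ also for the trivial extension. Let $F$ be the set of points in $U$ that have no neighbourhood where $V$ has finite mass and is stationary. This is a closed subset of $E$, and by a partition of unity $V$ is a stationary varifold in $U\setminus F$. Suppose that $F$ is not empty. By Baire's theorem there is a ball $B\subset U$, centered on $F$, such that $F\cap B$ is contained in one of the sets $E_j$.

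In case (i), let $\Gamma$ be the submanifold that contains $E_j$. Shrinking $B$, we may assume that $\Gamma\cap B$ is closed in $B$. Theorem \ref{smooth}, applied to the restriction of $V$ to $B\setminus\Gamma$, gives
$$
\mu(B(a,r)\setminus\Gamma)\leq Cr^m
$$
locally uniformly for $a$ in $F\cap B$. But $\Gamma$ carries no mass. For $\Gamma\setminus F$ this follows from (\ref{null}), and for $F$ it holds by the definition of the trivial extension. Lemma \ref{cutoff}, with $s=m$, now shows that $V$ is a stationary varifold in $B$.

In case (ii) we reach the same conclusion by applying Theorem \ref{flat} to $F\cap B$, and then Lemma \ref{cutoff} with $s=m-\eta_j$.

In both cases this contradicts the fact that the center of $B$ lies in $F$. Hence $F$ is empty.
\end{proof}

Any submanifold is a countable union of compact sets, and in the $C^1$ case these are $\delta$-flat for every $\delta>0$. We therefore get

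\begin{cor}
A closed subset $E$ of $U$ is removable for stationary $m$-varifolds in each of the following cases:

(a) $\H^{m-1}(E)=0$, and $E$ is contained in a countable union of $C^2$-submanifolds of dimension $m-1$.

(b) $E$ has Hausdorff dimension less than $m-1$, and is contained in a countable union of $C^1$-submanifolds of dimension $m-1$.
\end{cor}

For instance, (a) applies to every closed set of Lebesgue measure zero in $\R^{m-1}\times\{0\}\subset\R^n$. Such a set may have Hausdorff dimension $m-1$, and when $m\geq3$ it may also be connected.

Notice that the submanifolds are required to cover all of $E$. If we could allow an exceptional set of $\H^{m-1}$-measure zero, as in the usual definition of rectifiability, (a) would be the full analog of Shiffman's theorem. Our argument does not give this, since we have no substitute for the function $v$ at scales where $E$ is far from every $(m-1)$-plane.

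\section{Limit sets of complete minimal submanifolds}

Let $\Phi:N\to\R^n$ be a minimal immersion of a connected $m$-dimensional manifold without boundary, which is complete in the induced metric. Its {\it limit set} $\Lambda$ consists of all limits of sequences $\Phi(p_j)$, where $p_j$ leaves every compact subset of $N$. It is closed, and it is empty precisely when $\Phi$ is proper.

By Nadirashvili's theorem, \cite{Nadirashvili}, a complete minimal surface can be bounded. Its limit set can even be a finite union of Jordan curves, see \cite{ADFL}. The next theorem shows that such curves are nowhere of class $C^1$. It holds in all dimensions, and with no assumption on the topology of $N$.

\begin{thm}
There is a $\delta_0>0$, depending only on $n$, such that if $U$ is an open set that meets $\Lambda$, then $\Lambda\cap U$ is not $\delta_0$-flat. In particular, $\Lambda\cap U$ is not contained in a $C^1$-submanifold of dimension $m-1$.
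\end{thm}

\begin{proof}
Take $\delta_0=\delta(n,1/4)$ and suppose that $\Lambda\cap U$ is $\delta_0$-flat. Over $U\setminus\Lambda$ the immersion is proper, so it defines a stationary varifold there. By Theorem \ref{flat}, this varifold has finite mass in some ball $B(a,2r)\subset U$ centered on $\Lambda$. The same theorem gives $\H^m(\Lambda\cap U)=0$, so the preimage of $\Lambda\cap U$ has measure zero in $N$. Hence $\Phi^{-1}(B(a,2r))$ has finite volume.

On the other hand, $a$ is the limit of a sequence $\Phi(p_j)$ where $p_j$ leaves every compact set. By completeness we can pass to a subsequence for which the geodesic balls of radius $r$ around $p_j$ are disjoint, and we may assume that they are all mapped into $B(a,2r)$. It is well known that each of them has volume at least $\omega_mr^m$, where $\omega_m$ is the volume of the unit ball in $\R^m$. Indeed, let $A(t)$ be the volume of the geodesic ball of radius $t$ around $p_j$. The function $|\Phi-\Phi(p_j)|^2/2$ has Laplacian $m$, and its gradient has norm at most $t$ on that ball. This gives $mA(t)\leq tA'(t)$ for almost every $t$, so $t^{-m}A(t)$ is nondecreasing. Thus $\Phi^{-1}(B(a,2r))$ has infinite volume, which is a contradiction.
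\end{proof}

\end{document}
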